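# The functions computed by dimerization networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of molecules that bind reversibly in pairs are common in cells and have been used for computation in vitro. The total concentrations of some monomers are the inputs, and the equilibrium concentration of one dimer is the output. Which functions arise in this way, and how does the answer depend on the size of the network? We determine the uniform closure of these functions for any number of inputs. It is cut out by linear inequalities indexed by symmetric submodular functions. It follows that every Boolean function can be computed with arbitrarily small loss of signal. The known bound on amplification is the only obstruction for one input, but it is not the only one for seven or more. Finally, if the output may be rescaled, then the number of monomers needed to approximate all 1-Lipschitz functions of $p$ inputs within $\varepsilon$ has exact order $\varepsilon^{-p/3}$.

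## 1. Introduction

Many families of proteins, including transcription factors and receptors, bind one another in many different pairs. Each monomer is shared among several dimers, so a change in its abundance redistributes the whole mixture. Such systems process signals at chemical equilibrium [11, 13]. Nikitin has used the same principle to build logic circuits from weakly complementary DNA strands [15].

Parres-Gold, Levine, Emert, Stuart, and Elowitz [16] asked for the range of input-output functions of these *dimerization networks*, which they call expressivity, and for its dependence on the number of monomers. They explored both questions by simulating small networks. Tkachenko, Mognetti, and Maslov showed numerically that such networks can be trained as classifiers [20].

The closest rigorous result is the theorem of Akef, Sung, Vanguri, and Soloveichik that dimerization networks cannot amplify [1, Theorem 3]. It says that no concentration changes by more than the amount of input added. Those authors also point out that the larger circuits in [15] lose many orders of magnitude of signal. Their theorem does not say whether such a loss is unavoidable, or whether other obstructions exist.

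We answer both questions of [16] for networks with unrestricted affinities. Call a function *expressible* if networks approximate it uniformly. We give a necessary and sufficient condition for expressibility (Theorem 3.3), whose simplest instance is the bound of [1]. With one input, the expressible functions are exactly the nonnegative 1-Lipschitz functions (Corollary 3.4).

With several inputs, every Boolean function is expressible with an output swing equal to the input swing (Theorem 4.1). Thus logical complexity forces no attenuation. On the other hand, some 1-Lipschitz functions of $p$ inputs must be attenuated by a factor of order at least $\sqrt{\log p}$ (Theorem 4.2). When attenuation is allowed, all continuous nonnegative functions on a cube can be approximated, and we find the exact order of the network size for Lipschitz functions (Theorem 5.1).

Several ideas in the proofs come from other fields. The sufficiency of our condition adapts the duality of Robere and Zuiddam between amortized comparator circuits and submodular measures [19]. The proof of Theorem 4.1 refines an induction of Razborov [18]. Section 5 uses bit extraction and parameter counting from the theory of neural networks [2, 7, 22].

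Section 2 sets up the model and constructs the networks used throughout. Section 3 proves the characterization, and Section 4 applies it to Boolean and Lipschitz functions. Section 5 treats network size and ends with a comparison to related results.

## 2. Dimerization networks

We start with the single reaction
$$X_1+X_2\rightleftarrows D_{12}.$$
At equilibrium, the concentrations satisfy $d_{12}=Kx_1x_2$, where $K$ is the affinity. The totals $u_1=x_1+d_{12}$ and $u_2=x_2+d_{12}$ are conserved. As $K\to\infty$, the dimer concentration tends to $\min(u_1,u_2)$. This section extends that observation to a large class of piecewise linear functions.

### 2.1. Equilibria and responses

A *dimerization network* consists of monomers $X_1,\dots,X_m$ and reactions $X_j+X_k\rightleftarrows D_{jk}$ with affinities $K_{jk}=K_{kj}\ge0$. An affinity of zero means that the dimer does not form. Under mass-action kinetics, the equilibrium with totals $T_j>0$ solves
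$$d_{jk}=K_{jk}x_jx_k,\qquad T_j=x_j+2d_{jj}+\sum_{k\ne j}d_{jk}.\tag{2.1}$$
The binomial equations parametrize the steady states by monomials, a simple case of the toric steady states of [17]. The next lemma is classical; compare [9].

**Lemma 2.1.** *System (2.1) has a unique solution with $x>0$. The Jacobian $\partial T/\partial x$ is nonsingular there, and the solution is continuous in $(K,T)$. Moreover, $x_j$ increases with $T_j$.*

*Proof.* Put $\ell_j=\log x_j$. The solutions are the critical points of
$$\sum_j e^{\ell_j}+\sum_{j\le k}K_{jk}e^{\ell_j+\ell_k}-\sum_jT_j\ell_j.$$
This function is coercive and has a positive definite Hessian. This gives existence, uniqueness, and nonsingularity, and the implicit function theorem gives continuity. Strict convexity implies $\langle\ell-\ell',T-T'\rangle>0$ for $T\ne T'$, which proves the last claim. ∎

**Definition 2.2.** Let $U\subset\mathbb R^p_{>0}$ be compact. Let the first $p$ totals be a variable $u\in U$, and fix the other totals and all affinities. The concentration of any one dimer, as a function of $u$, is a *response*. A function $f:U\to\mathbb R_{\ge0}$ is *expressible* if it is a uniform limit of responses. The networks may have any size.

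Distances and Lipschitz constants on $U$ refer to the norm $\|u\|_1=\sum_i|u_i|$.

### 2.2. The limit of strong binding

Fix a set of dimers with real weights $w_{jk}$, and give them the affinities $K_{jk}=e^{Nw_{jk}}$. A *species* is a free monomer or one of these dimers. For $v\in\mathbb R^m$, define the *slack* vector $s(v)$, indexed by species, by
$$s_{X_j}(v)=v_j,\qquad s_{D_{jk}}(v)=v_j+v_k-w_{jk}.$$
The next lemma is a form of complementary slackness in linear programming.

**Lemma 2.3.** *Let $c^*\ge0$ be a vector of species concentrations with totals $T>0$. Suppose that $v^*$ satisfies $s(v^*)\ge0$ and $\langle c^*,s(v^*)\rangle=0$.*

*Let $N\to\infty$ and $T^N\to T$. Let $c^N$ be the equilibrium with totals $T^N$, and put $v^N_j=-N^{-1}\log x_j$. Then $(c^N,v^N)$ is bounded, and each limit point $(c,v)$ satisfies*
$$s(v)\ge0,\qquad\langle c,s(v^*)\rangle=0,\qquad\langle c^*,s(v)\rangle=0.$$

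*Proof.* By (2.1), each species $\alpha$ has concentration $c^N_\alpha=\exp(-Ns_\alpha(v^N))$. Concentrations are bounded by the totals, so every slack is at least $-O(1/N)$. In particular, $v^N$ is bounded below.

Each monomer $X_j$ occurs in a species of concentration at least $T^N_j/(m+2)$. That species has slack $O(1/N)$, so $v^N$ is also bounded above. In the limit we get $s(v)\ge0$ and $\langle c,s(v)\rangle=0$.

Since $c$ and $c^*$ have the same totals, $\langle c-c^*,s(v)-s(v^*)\rangle=0$. Hence $\langle c,s(v^*)\rangle+\langle c^*,s(v)\rangle=0$, and both terms are nonnegative. ∎

### 2.3. Cascades

Write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$.

**Definition 2.4.** A *cascade* is a list of functions $z_1,\dots,z_n$ of $u$ of the form
$$z_k=a_k+\sum_{e\in E_k}\tau_e\,e,\qquad a_k\in\mathbb R,\quad\tau_e=\pm1.$$
Here $e$ ranges over the *sources*, which are the inputs $u_i$ and the symbols $z_j^+,z_j^-$. The sets $E_k$ are pairwise disjoint, and $z_j^\pm$ may belong to $E_k$ only if $j<k$. A source that lies in no $E_k$ is *unused*. The *output* is $z_n^+$.

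The essential restriction is that each source is used at most once.

**Example 2.5 (Absolute difference).** The cascade $z_1=u_1-u_2$, $z_2=z_1^++z_1^-$ has output $|u_1-u_2|$. On $\{1,2\}^2$, this is the exclusive or.

To realize a cascade, we represent each $z_k$ by the excess of one monomer over another. This is the dual-rail convention of rate-independent chemical computing [4].

**Proposition 2.6.** *The output of a cascade of length $n$ is a uniform limit on $U$ of responses of networks with $p+2n+1$ monomers.*

*Proof.* The monomers are $X_1,\dots,X_p$, a pair $A_k^+,A_k^-$ for each $k$, and a sink $W$. The totals of $A_k^+$, $A_k^-$, and $W$ are $H+a_k$, $H$, and $H$, where $H$ is a large constant.

The *carrier* of the source $u_i$ is $X_i$, and the carrier of $z_j^\pm$ is $A_j^\pm$. The *partner* of a source $e$ is $A_k^{-\tau_e}$ if $e\in E_k$, and is $W$ if $e$ is unused. We allow the dimers $P_k=A_k^+A_k^-$. For each source $e$, we also allow the dimer $Q_e$ of its carrier and its partner.

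Put $v^0(W)=0$, and put $v^0=2$ on all other monomers. The weights are
$$w(P_k)=4,\qquad w(Q_e)=v^0(\text{carrier})+v^0(\text{partner})-\theta_e,$$
where $\theta_e=0$ for an input and $\theta_e=2^{-j}$ for $e=z_j^\pm$.

Fix $u\in U$. Define $c^*$ by giving each $Q_e$ the value of its source and allowing no free monomer except $W$. The two conservation laws of the pair $A_k^\pm$ then give the same value for $P_k$, because their difference reads
$$Q_{z_k^+}-Q_{z_k^-}=a_k+\sum_{e\in E_k}\tau_eQ_e.\tag{2.2}$$
Choose $H$ so large that all $P_k$ and the free $W$ are positive in $c^*$ for every $u\in U$.

Consider vectors $v$ with $v(W)=0$ and $v(A_k^\pm)=2\mp y_k$. Put $\eta_e=\tau_ey_k$ if $e\in E_k$, and $\eta_e=0$ if $e$ is unused. Then $P_k$ has slack zero, and the slack of $Q_e$ is
$$2^{-j}+\eta_e\mp y_j\quad\text{for }e=z_j^\pm,\qquad v(X_i)+\eta_e-2\quad\text{for }e=u_i.\tag{2.3}$$

Let $\sigma_j$ be the sign of $z_j(u)$, with $\sigma_j=+$ if $z_j(u)=0$. Define $v^*$ by descending recursion:
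$$y_j=\sigma_j\bigl(2^{-j}+\eta_{z_j^{\sigma_j}}\bigr),\qquad v^*(X_i)=2-\eta_{u_i}.$$
By induction, $|\eta_{z_j^\pm}|<2^{-j}$ and $0<\sigma_jy_j<2^{1-j}$. Hence the slack is positive on $Q_{z_j^{-\sigma_j}}$ and on every free monomer except $W$. It is zero on the remaining species. So $c^*$ and $v^*$ satisfy the hypotheses of Lemma 2.3.

Let $N\to\infty$ and $u^N\to u$. In any limit $c$ of the equilibria, the species with positive slack are absent. Thus $Q_{u_i}=u_i$, equation (2.2) holds, and one of the two terms on its left side is zero. Induction on $k$ gives $Q_{z_k^\pm}=z_k^\pm(u)$. Since $U$ is compact, $Q_{z_n^+}$ converges uniformly to the output. ∎

Iterating the absolute value in Example 2.5 gives a network in which a free concentration depends almost exponentially on a total. We will need it in Section 5. The doubling of linear pieces at each step resembles Zadeh's examples for minimum cost flows [23].

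**Lemma 2.7.** *Apply the preceding construction to the cascade*
$$z_1=u-2,\qquad z_{k+1}=|z_k|-2^{-k}\quad(1\le k<r).$$
*Let $x(u)$ be the free concentration of the input monomer, and put $\varphi_N(u)=4+N^{-1}\log x(u)$. For all large $N$,*
$$|\varphi_N(u)-u|\le2^{1-r}\qquad\text{for all }u\in[1,3].$$

*Proof.* Let $u^N\to u\in[1,3]$, and let $v$ be a limit point as in Lemma 2.3. Its slack vanishes on the support of $c^*$, so $v$ has the form considered above, and $v(X_1)=2-y_1$. With $y_{r+1}=0$, formula (2.3) gives
$$\pm y_k\le2^{-k}+y_{k+1},\qquad\text{with equality if }\pm z_k>0.$$

For $k<r$ we have $|z_k|=2^{-k}+z_{k+1}$. If $z_k\ne0$, it follows that $|y_k-z_k|=|y_{k+1}-z_{k+1}|$. If $z_k=0$, it follows that $|y_k|\le y_{k+1}-z_{k+1}$.

Finally, $|z_r|\le2^{1-r}$, so the displayed conditions give $|y_r-z_r|\le2^{-r}$. Therefore $|y_1-z_1|\le2^{-r}$. Every limit point $2+y_1$ of $\varphi_N(u^N)$ is thus within $2^{-r}$ of $u$, and compactness finishes the proof. ∎

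We call this network the *converter* of depth $r$. It has $2r+2$ monomers.

## 3. A necessary and sufficient condition for expressibility

The main result of this section is Theorem 3.3. Its condition compares the equilibria at finitely many inputs simultaneously.

A *connectivity function* on a finite set $\Omega$ is a map $\rho:2^\Omega\to\mathbb R$ that satisfies
$$\rho(\emptyset)=0,\qquad\rho(S)=\rho(S^c),\qquad\rho(S\cap S')+\rho(S\cup S')\le\rho(S)+\rho(S').$$
Its *Lovász extension* is
$$\hat\rho(g)=\int_{-\infty}^\infty\rho(\{g>t\})\,dt,\qquad g\in\mathbb R^\Omega.$$
For example, if $\rho(S)$ counts the edges of a graph that leave $S$, then $\hat\rho(g)$ is the total variation of $g$ along the edges.

**Condition 3.1.** A function $f:U\to\mathbb R_{\ge0}$ satisfies Condition 3.1 if, for every finite $\Omega\subset U$ and every connectivity function $\rho$ on $\Omega$,
$$\hat\rho(f)\le\hat\rho(u_1)+\dots+\hat\rho(u_p).\tag{3.1}$$
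Here $f$ and the coordinate functions $u_i$ are restricted to $\Omega$.

**Remark 3.2.** For sets $\Omega$ with two points, (3.1) says exactly that $f$ is 1-Lipschitz. This is the bound of [1]. For fixed $\Omega$ and $f$, both (3.1) and the constraints on $\rho$ are linear in $\rho$. So for finite $U$ the condition can be checked by linear programming.

**Theorem 3.3 (Characterization of expressible functions).** *Let $U\subset\mathbb R^p_{>0}$ be compact. A function $f:U\to\mathbb R_{\ge0}$ is expressible if and only if it satisfies Condition 3.1.*

**Corollary 3.4.** *A nonnegative function of one input is expressible if and only if it is 1-Lipschitz.*

We use Edmonds' greedy theorem [5, 12]. It states that
$$\hat\rho(g)=\max_{b\in B}\langle b,g\rangle,\qquad B=\{b\in\mathbb R^\Omega:\ b(\Omega)=0,\ b(S)\le\rho(S)\text{ for all }S\},\tag{3.2}$$
where $b(S)=\sum_{\omega\in S}b_\omega$. Directly from its definition, $\hat\rho$ is unchanged by negating $g$ or adding a constant to it, and
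$$\hat\rho(\min(g,g'))+\hat\rho(\max(g,g'))\le\hat\rho(g)+\hat\rho(g').\tag{3.3}$$
In particular, $\hat\rho$ is a seminorm by (3.2).

*Proof of Corollary 3.4.* Necessity is Remark 3.2. Conversely, let $\Omega=\{\omega_0<\dots<\omega_n\}$ and $S_k=\{\omega_k,\dots,\omega_n\}$. If $f$ is 1-Lipschitz, then
$$\hat\rho(f)\le\sum_{k=1}^n|f(\omega_k)-f(\omega_{k-1})|\,\rho(S_k)\le\sum_{k=1}^n(\omega_k-\omega_{k-1})\rho(S_k)=\hat\rho(u_1).\qquad∎$$

### 3.1. Proof of necessity

Say that $b\in B$ *supports* $g$ if $\langle b,g\rangle=\hat\rho(g)$. Since $\langle b,g\rangle=\int b(\{g>t\})\,dt$, this means that $b(S)=\rho(S)$ for every level set $S=\{g>t\}$. Such a $b$ therefore supports every nondecreasing function of $g$.

The next lemma is an inequality of the type used for completely accretive operators [3].

**Lemma 3.5.** *If $b$ supports $g$ and $b'$ supports $g'$, then $\langle b+b',e^{\lambda(g+g')}\rangle\ge0$ for all $\lambda>0$.*

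*Proof.* Fix $t\in\mathbb R$ and put $\psi=(g+g'-t)^+$. Then
$$g-\psi=\min(g,t-g'),\qquad g'-\psi=t-\max(g,t-g').$$
By (3.2) and (3.3),
$$\langle b,g-\psi\rangle+\langle b',g'-\psi\rangle\le\hat\rho(g-\psi)+\hat\rho(g'-\psi)\le\hat\rho(g)+\hat\rho(g').$$
The right side equals $\langle b,g\rangle+\langle b',g'\rangle$, so $\langle b+b',\psi\rangle\ge0$. Now integrate over $t$, using
$$e^{\lambda a}=\int_{-\infty}^\infty(a-t)^+\lambda^2e^{\lambda t}\,dt.\qquad∎$$

Inequality (3.1) is preserved under limits, so it suffices to prove it for a response $F=d_{\alpha\beta}$. Regard all concentrations and totals as vectors in $\mathbb R^\Omega$, and put $\ell_j=\log x_j$.

For each monomer $j$, choose $b_j^+$ supporting $\ell_j+\ell_\beta$ and $b_j^-$ supporting $\ell_j-\ell_\beta$. Every element of $B$ supports the zero vector, so we may take
$$b_\beta^-=b_\alpha^+.$$
Pair the $j$th conservation law with $b_j^++b_j^-$ and sum over $j$. This gives
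$$\sum_j\langle b_j^++b_j^-,T_j\rangle=\sum_j\langle b_j^++b_j^-,x_j\rangle+\sum_{j\le k}\Bigl(\langle b_j^++b_k^-,d_{jk}\rangle+\langle b_j^-+b_k^+,d_{jk}\rangle\Bigr).$$

On the left, constant totals contribute zero. By (3.2), the left side is at most $2\sum_i\hat\rho(u_i)$.

Every term on the right is nonnegative by Lemma 3.5. For $x_j=e^{\ell_j}$ we use $\lambda=1/2$, and for $d_{jk}=K_{jk}e^{\ell_j+\ell_k}$ we use $\lambda=1$. One of these terms is
$$\langle b_\alpha^++b_\beta^-,F\rangle=2\langle b_\alpha^+,F\rangle=2\hat\rho(F),$$
because $F$ is a nondecreasing function of $\ell_\alpha+\ell_\beta$. This proves (3.1). ∎

### 3.2. Proof of sufficiency

Fix a finite $\Omega\subset U$. Let $V$ be the real vector space with one basis vector $[S]=[S^c]$ for each partition of $\Omega$ into two nonempty sets. Put $[\emptyset]=[\Omega]=0$, and order $V$ coordinatewise. For $g\in\mathbb R^\Omega$, define
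$$[g]=\int_{-\infty}^\infty[\{g>t\}]\,dt,\qquad\text{and put}\qquad\mathbf a=\sum_i[u_i].$$

An *exchange* replaces a vector $\mathbf s\ge c[S]+c[S']$, where $c>0$, by $\mathbf s-cR_{S,S'}$. Here
$$R_{S,S'}=[S]+[S']-[S\cap S']-[S\cup S'].$$
For nonnegative vectors, write $\mathbf s\to\mathbf s'$ if finitely many exchanges turn $\mathbf s$ into a vector that is at least $\mathbf s'$. This relation is transitive. It is preserved by positive scaling and by adding a nonnegative vector to both sides.

**Lemma 3.6.** *If $g\in\mathbb R^\Omega$ is nonnegative and $\mathbf a\to[g]$, then some cascade has output $g$ on $\Omega$.*

*Proof.* We build the cascade step by step. Its *stock* is the sum of $[e]$ over the unused sources $e$. The initial stock is $\mathbf a$. If $[e]=c[S]\neq0$, then a choice of sign and constant turns $e$ into $c\mathbf1_S$ on $\Omega$. We have three operations.

1. *Slicing.* The step $z=e-t$ replaces $e$ by two sources with $[z^+]+[z^-]=[e]$.
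2. *Merging.* Given sources with classes $c[S]$ and $c'[S]$, form $z=(c+c')\mathbf1_S$. Then $[z^+]=(c+c')[S]$.
3. *Comparing.* Given sources with classes $c[S]$ and $c[S']$, form $z=c(\mathbf1_S+\mathbf1_{S'}-1)$. Then $z^+=c\mathbf1_{S\cap S'}$ and $z^-=c-c\mathbf1_{S\cup S'}$.

Slicing breaks every source into sources with at most two values on $\Omega$. Merging and further slicing then isolate any prescribed parts $c[S]$ of the stock as separate sources. These steps leave the stock unchanged, and comparing performs an exchange.

We can therefore reach a stock that is at least $[g]$. Write $g=\min g+\sum_kc_k\mathbf1_{S_k}$, where the $S_k$ are its level sets. Isolate a source for each $c_k[S_k]$, and combine these sources in a last step. ∎

The exchanges that lead to a given target may have to borrow material that is returned later.

**Example 3.7 (Selector).** Let $\Omega=\{1,2\}^3$, $S_i=\{u_i=2\}$, and $M=(S_1\cap S_2)\cup(S_1^c\cap S_3)$. Four exchanges turn $4[S_1]+2[S_2]+2[S_3]$ into the eight intersections of $S_1$ or $S_1^c$ with $S_2$, $S_2^c$, $S_3$, or $S_3^c$. These pair off into disjoint unions equal to $M$, $M^c$, $S_1$, and $S_1^c$. Dividing by two gives
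$$\mathbf a+[S_1]\to[M]+[S_1].$$
The extra $[S_1]$ acts as a catalyst.

As in [19], a small amount of catalyst suffices, because it can be reused.

**Lemma 3.8.** *If $f$ satisfies (3.1) for all connectivity functions on $\Omega$, then $\mathbf a\to(1-\varepsilon)[f]$ for every $0<\varepsilon<1$.*

*Proof.* Connectivity functions are exactly the linear functionals on $V$ that are nonnegative on all $R_{S,S'}$. Such a functional takes the value $\hat\rho(g)$ at $[g]$. By Farkas' lemma, there are $\lambda_{S,S'}\ge0$ with
$$\mathbf a-[f]=\sum\lambda_{S,S'}R_{S,S'}.\tag{3.4}$$

Consider the sets $S$ such that $\mathbf a\to\delta[S]$ for some $\delta>0$. This family contains the level sets of the $u_i$, which separate the points of $\Omega$. It is closed under complements. It is also closed under intersections: use one half of $\mathbf a$ for each set, and then make one exchange. So it contains every subset of $\Omega$.

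Dividing $\mathbf a$ into equal parts now gives $\mathbf a\to\delta\mathbf e$ for some $\delta>0$, where $\mathbf e$ is the sum of the basis vectors. Put
$$\mathbf s(t)=\varepsilon\delta\,\mathbf e+(1-\varepsilon)\bigl((1-t)\mathbf a+t[f]\bigr),\qquad0\le t\le1.$$
Then $\mathbf a\to\mathbf s(0)$.

Choose a positive integer $n$ with $2\sum\lambda_{S,S'}\le n\varepsilon\delta$. Starting from $\mathbf s(k/n)$, perform each exchange in (3.4) with weight $(1-\varepsilon)\lambda_{S,S'}/n$. Together these withdraw at most $\varepsilon\delta$ from any coordinate, so all of them are permitted. The result is $\mathbf s((k+1)/n)$. After $n$ rounds we reach $\mathbf s(1)\ge(1-\varepsilon)[f]$. ∎

Now let $f$ satisfy Condition 3.1, and let $\Omega$ be a finite $\varepsilon$-dense subset of $U$. Lemmas 3.6 and 3.8 give a cascade whose output $g$ equals $(1-\varepsilon)f$ on $\Omega$. By Proposition 2.6, $g$ is expressible on $U$.

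Both $f$ and $g$ are 1-Lipschitz, by Remark 3.2 and Section 3.1. Hence $|f-g|\le\varepsilon(2+\max f)$ on $U$. Expressible functions form a closed set, so $f$ is expressible. This completes the proof of Theorem 3.3. ∎

## 4. Boolean functions are expressible, but some Lipschitz functions are not

We now apply Theorem 3.3 in both directions.

### 4.1. Results

**Theorem 4.1.** *Let $a,h>0$, and let $p$ be arbitrary. Every function $f:\{a,a+h\}^p\to[0,h]$ is expressible.*

In particular, every Boolean function can be computed with output levels arbitrarily close to $0$ and $h$. By the Lipschitz bound, no nonconstant Boolean function admits a larger gap between its two levels.

**Theorem 4.2.** *Let $d\ge1$ and $p=2\cdot4^d-1$. There is a 1-Lipschitz function $f:[1,2]^p\to\mathbb R_{\ge0}$ such that $\gamma f$ is expressible only if*
$$\gamma\le\frac{p}{16^d}\binom{2d}{d}<\frac2{\sqrt{\pi d}}.$$
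*For $p=7$, the first bound is $\gamma\le7/8$.*

### 4.2. Proof of Theorem 4.1

Razborov proved that submodular complexity measures of Boolean functions of $p$ variables are $O(p)$ [18]. We need the following version, with constant one.

**Lemma 4.3.** *Suppose that $S_1,\dots,S_p$ separate the points of $\Omega$. Then every connectivity function satisfies $\rho(S)\le\sum_i\rho(S_i)$ for all $S\subset\Omega$.*

*Proof.* For $A\subset\Omega$, put
$$\rho_A(S)=\tfrac12\bigl(\rho(A\cap S)+\rho(A\cap S^c)-\rho(A)\bigr).$$
This depends only on $A\cap S$, and it is a connectivity function on $A$. We claim that
$$\rho_A(S)+\rho_{A^c}(S)\le\rho(S)\le\rho_A(S)+\rho_{A^c}(S)+\rho(A).\tag{4.1}$$

By symmetry and submodularity, each of the sums
$$\rho(A\cap S)+\rho(A^c\cap S^c),\qquad\rho(A\cap S^c)+\rho(A^c\cap S)$$
is at most $\rho(A)+\rho(S)$. Averaging gives the left inequality. Each of the sums
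$$\rho(A\cap S)+\rho(A^c\cap S),\qquad\rho(A\cap S^c)+\rho(A^c\cap S^c)$$
is at least $\rho(S)$. Averaging gives the right inequality.

We now use induction on $p$. If $p=0$, then $|\Omega|\le1$ and $\rho=0$. Otherwise take $A=S_p$. The remaining sets separate the points of $A$, and also those of $A^c$. By the induction hypothesis and both parts of (4.1),
$$\rho(S)\le\rho(S_p)+\sum_{i<p}\bigl(\rho_A(S_i)+\rho_{A^c}(S_i)\bigr)\le\sum_{i\le p}\rho(S_i).\qquad∎$$

*Proof of Theorem 4.1.* Let $\Omega\subset\{a,a+h\}^p$, and put $S_i=\{u\in\Omega:u_i=a+h\}$. These sets separate the points of $\Omega$, so
$$\hat\rho(f)\le h\max_S\rho(S)\le h\sum_i\rho(S_i)=\sum_i\hat\rho(u_i).$$
Theorem 3.3 applies. ∎

### 4.3. Proof of Theorem 4.2

The obstruction comes from Reed–Muller codes. Let $\Omega=\mathbb F_2^{2d+1}$, and index the inputs by the $p$ nonzero linear forms $L$ on $\Omega$. Embed $\Omega$ in $\{1,2\}^p$ by setting $u_L(\omega)=1$ if $L(\omega)=0$, and $u_L(\omega)=2$ otherwise. Any two distinct points of $\Omega$ are at distance $4^d$.

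Let $\operatorname{rk}(S)$ be the dimension of the space of functions $S\to\mathbb F_2$ given by polynomials of degree at most $d$. This is the rank of the evaluation vectors of the points of $S$, so it is submodular. It is invariant under affine automorphisms of $\Omega$, and
$$\operatorname{rk}(\Omega)=\sum_{i\le d}\binom{2d+1}{i}=4^d.$$
Therefore $\rho(S)=\operatorname{rk}(S)+\operatorname{rk}(S^c)-4^d$ is a connectivity function.

An affine hyperplane has rank $\sum_{i\le d}\binom{2d}{i}=\frac12\bigl(4^d+\binom{2d}{d}\bigr)$. Hence $\hat\rho(u_L)=\binom{2d}{d}$ for every $L$.

Let $Z\subset\Omega$ consist of the vectors with at most $d$ nonzero entries. Evaluating the squarefree monomials of degree at most $d$ on $Z$ gives a unitriangular matrix, so $\operatorname{rk}(Z)=4^d$. The complement of $Z$ is its translate by $(1,\dots,1)$. Thus $\rho(Z)=4^d$.

Put $f(u)=\min(4^d,\operatorname{dist}(u,Z))$. This function is 1-Lipschitz, and it restricts to $4^d\mathbf1_{Z^c}$ on $\Omega$. If $\gamma f$ is expressible, then (3.1) gives $\gamma\,16^d\le p\binom{2d}{d}$. The second bound follows from $\binom{2d}{d}\le4^d/\sqrt{\pi d}$. ∎

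**Remark 4.4.** By adding unused inputs, we see that the Lipschitz bound is insufficient for every $p\ge7$. We do not know whether Condition 3.1 reduces to the Lipschitz bound for $2\le p\le6$.

## 5. The number of monomers needed for approximation

We turn to network size. In this section only the shape of a response matters, so the output may be multiplied by a constant.

Let $M_p(\varepsilon)$ be the least $m$ with the following property. For every 1-Lipschitz $f:[1,2]^p\to[0,1]$, there are a constant $\lambda>0$ and a response $F$ of a network with at most $m$ monomers such that $|\lambda F-f|\le\varepsilon$ everywhere.

**Theorem 5.1 (Optimal network size).** *For each $p$ there are constants $c_p,C_p>0$ such that*
$$c_p\,\varepsilon^{-p/3}\le M_p(\varepsilon)\le C_p\,\varepsilon^{-p/3}\qquad(0<\varepsilon\le1/3).$$

In particular, rescaled responses are dense among the continuous nonnegative functions on $[1,2]^p$. The exponent arises because $m$ monomers have on the order of $m^2$ affinities, and the network can read on the order of $m$ bits from each.

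### 5.1. Dilute modules and max circuits

A module of very small total concentration can read a network while barely disturbing it.

**Lemma 5.2.** *Consider a network with free concentrations $x_a(u)$, and a second network with fixed totals $T'$ and affinities $K'$. Replace $T'$ by $\delta T'$ and $K'$ by $K'/\delta$, and join the networks by fixed affinities $L_{aj}\ge0$.*

*As $\delta\to0$, the old free concentrations tend uniformly to $x_a(u)$. The new ones, divided by $\delta$, tend uniformly to the unique positive solution $\xi(u)$ of*
$$T_j'=\xi_j\Bigl(1+\sum_aL_{aj}x_a(u)+2K'_{jj}\xi_j+\sum_{k\ne j}K'_{jk}\xi_k\Bigr).\tag{5.1}$$

*Proof.* After division by $\delta$, the new conservation laws have the form (5.1). The old laws gain the terms $\delta L_{aj}x_a\xi_j$. All the $x_a$ and $\xi_j$ are bounded by their totals, and the equations then bound them away from zero.

Every limit point therefore solves the old system together with (5.1). Rescaling $\xi_j$ by $1+\sum_aL_{aj}x_a$ turns (5.1) into an instance of (2.1), so the limit point is unique. Compactness of $U$ gives uniform convergence. ∎

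A *max circuit* starts from the signals $0,u_1,\dots,u_p$. Each gate forms a new signal
$$h=-\max_a(h_a+w_a),$$
where the $h_a$ are any nonempty collection of earlier signals and the $w_a$ are real constants. Signals may be reused freely. If we keep the negative of every signal, then an absolute value costs $O(1)$ gates. So does a maximum or minimum of any number of shifted signals.

**Proposition 5.3.** *Let $f:[1,2]^p\to[0,1]$, let $\mu>0$, and let $2^{1-r}\le\varepsilon\le1/4$. Suppose that a max circuit with $s$ gates computes a function $G$ with*
$$|G(u')/\mu-f(u)|\le\varepsilon\qquad\text{whenever }u\in[1,2]^p\text{ and }\|u'-u\|_\infty\le2^{1-r}.$$
*Then a rescaled response of a network with $(p+1)(2r+2)+s+1$ monomers is within $4\varepsilon$ of $f$.*

*Proof.* Give each input its own converter of depth $r$, and put $u_i'=\varphi_N(u_i)$. By Lemma 2.7, $\|u'-u\|_\infty\le2^{1-r}$ for large $N$.

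We represent every signal $h$ by a free concentration $x_h$ and a constant $\lambda_h>0$ such that
$$|\log(\lambda_hx_h(u))-Nh(u')|\le C\qquad\text{for all }u,\tag{5.2}$$
where $C$ depends only on the circuit. The input monomers represent the inputs, with $\lambda_h=e^{4N}$. One inert monomer represents $0$.

For a gate, attach one monomer by Lemma 5.2, with $T'=1$ and affinities $\Lambda e^{Nw_a}\lambda_{h_a}$. Its limiting rescaled concentration satisfies
$$\Lambda\xi=\Bigl(\Lambda^{-1}+\sum_ae^{Nw_a}\lambda_{h_a}x_{h_a}\Bigr)^{-1}.$$
With $N$ fixed, take $\Lambda$ large and then $\delta$ small. This gives (5.2) for the new signal and preserves it for the old ones, with an increase in $C$ that is independent of $N$.

It remains to turn $G$ back into a concentration. Attach a dilute converter with parameter $N'=\mu N$ in place of $N$. Give its input monomer $X$ the total $3$ before dilution, and let $X$ bind the monomer that represents $G$ with affinity $e^{N'}\lambda_G$. This last dimer is the output.

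Let $\omega\in(0,3)$ be its limiting concentration after division by $\delta$. By (5.1), the converter sees the remaining total $3-\omega$. Taking logarithms in $\omega=e^{N'}\lambda_Gx_G\xi_X$ gives
$$\frac{\log\omega}{N'}=t+\varphi_{N'}(3-\omega)-3,\qquad\text{where }|t-f(u)|\le\varepsilon+o(1).$$
Here $o(1)$ is uniform in $u$ as $N\to\infty$.

Suppose that $\omega>2$. Since $\varphi_{N'}$ is increasing, the right side is at most $t+\varepsilon-2<0$, while the left side is positive. So $\omega\le2$, and Lemma 2.7 gives
$$\Bigl|\omega+\frac{\log\omega}{N'}-t\Bigr|\le\varepsilon.$$
If $\omega\ge\varepsilon$, then $|\omega-f(u)|\le2\varepsilon+o(1)$. If $\omega<\varepsilon$, then $t\le2\varepsilon$, so $0\le f(u)\le3\varepsilon+o(1)$. In both cases the error is at most $3\varepsilon+o(1)$. Take $N$ large and the last $\delta$ small. ∎

### 5.2. Proof of the upper bound

We store increments of $f$ as bits of real constants, following Bartlett, Maiorov, and Meir [2] and Yarotsky [22].

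The construction uses the folding recursion $t_{k+1}=|t_k|-2^{-k}$, with $t_1\in[-1,1]$. By induction on $j$, it has the following properties.

- The zeros of $t_1,\dots,t_j$ divide $[-1,1]$ into $2^j$ equal intervals, one for each sign pattern.
- The function $t_{j+1}$ maps each interval isometrically onto $[-2^{-j},2^{-j}]$.
- The number $\min_{k\le j}|t_k|$ is the distance from $t_1$ to the nearest of these zeros.

Extend $f$ to $\mathbb R^p$ by composing it with the projection onto $[1,2]^p$. For an integer $q\ge1$, put
$$r=3q,\qquad h=2^{1-r},\qquad n=2^{pq},\qquad\gamma=h/8,\qquad\mu=2^{-n-2}\gamma.$$
Let $u\in[1,2]^p$ and $\|u'-u\|_\infty\le h$. Steps 1–4 are carried out for each shift $\sigma\in\{0,h/2\}^p$.

*Step 1: addresses.* Put $t_{i1}=u_i'-3/2-\sigma_i\in[-1,1]$, and compute $t_{ik}$ for $k\le3q$ by folding. The signs of these numbers determine a cubical cell of side $h$.

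Split the signs into three groups $\alpha,\beta,\kappa$, according to whether $k\le q$, $q<k\le2q$, or $k>2q$. Each group has $n$ possible values. The pair $(\alpha,\beta)$ determines a block of $n$ cells, and $\kappa$ determines a cell in that block.

The map $(t_{i,2q+1})_i$ identifies every block isometrically with the same cube. We can therefore number the values of $\kappa$ by $1,\dots,n$ so that consecutive cells share a facet in every block.

*Step 2: tables.* Put $D_\sigma=\min_{i,k}|t_{ik}|$, and assume through Step 4 that $D_\sigma\ge\gamma$. For each possible pattern $\alpha'$, compute
$$J_{\alpha'}=\min_{i,\;k\le q}\alpha'_{ik}t_{ik}.$$
This is at least $\gamma$ for the true pattern, and at most $-\gamma$ for every other pattern. Define $J_{\beta'}$ and $J_{\kappa'}$ in the same way. For any array of constants with $|w_{\alpha'\beta'}|\le\gamma/2$,
$$\max_{\beta'}\ \min\Bigl(J_{\beta'},\ \max_{\alpha'}\bigl(\min(J_{\alpha'},0)+w_{\alpha'\beta'}\bigr)\Bigr)=w_{\alpha\beta}.\tag{5.3}$$
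So $O(n)$ gates read a table with $n^2$ entries.

*Step 3: encoding a block.* Let $f_1,\dots,f_n$ be the values of $f$ at the cell centers of one block. Consecutive values differ by at most $h$. Put $a_0=f_1$ and $a_k=a_{k-1}+he_k$, where $e_k=1$ if $f_k\ge a_{k-1}$ and $e_k=-1$ otherwise. Induction gives $|a_k-f_k|\le h$.

Define $\zeta_{n+1}=0$ and $\zeta_k=e_k(2^{-k}+\zeta_{k+1})$. Descending induction gives
$$2^{-n}\le e_k\zeta_k\le2^{1-k}-2^{-n}.$$
For each block, store $\mu a_0$ in one table and $\gamma\zeta_1/2$ in another.

*Step 4: decoding.* Read $Y_0=\mu a_0$ and $Z_1=\gamma\zeta_1/2$ by (5.3). For $k=1,\dots,n$, compute
$$Y_k=\max\bigl(Y_{k-1}-\mu h,\ \min(Y_{k-1}+\mu h,\ Z_k)\bigr),\qquad Z_{k+1}=|Z_k|-2^{-k-1}\gamma.$$
Then $Z_k=\gamma\zeta_k/2$, so $e_kZ_k\ge2\mu$. Since $|a_{k-1}\pm h|\le2$, induction gives $Y_k=\mu a_k$. Hence
$$G_\sigma:=\max_{\kappa'}\min(J_{\kappa'},Y_{\kappa'})=\mu a_\kappa.$$
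The center of the cell is within distance $3ph/2$ of $u$. Therefore
$$|G_\sigma/\mu-f(u)|\le\varepsilon_0:=(2p+1)h.$$

*Step 5: combining the shifts.* Put
$$G=\max_\sigma\min(G_\sigma,\ D_\sigma-\gamma).$$
A shift with $D_\sigma<\gamma$ contributes a negative number. Any other shift contributes at most $\mu(f(u)+\varepsilon_0)$.

For some shift, every $t_{i1}$ is at distance at least $h/4$ from $h\mathbb Z$. That shift has $D_\sigma\ge2\gamma$, so it contributes $G_\sigma\ge\mu(f(u)-\varepsilon_0)$. Thus $|G/\mu-f(u)|\le\varepsilon_0$.

The circuit has $O_p(n)$ gates. Choose the least $q$ with $4\varepsilon_0\le\varepsilon$, so that $n=O_p(\varepsilon^{-p/3})$. Proposition 5.3, applied with $\varepsilon_0$, gives the upper bound. ∎

### 5.3. Proof of the lower bound

We count sign patterns, as in [7]. Let $m=M_p(\varepsilon)$. By adding inert monomers, we may assume that all networks have exactly $m$ monomers.

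A grid of spacing $3\varepsilon$ in $[1,2]^p$ has $L\ge(3\varepsilon)^{-p}$ points $u^1,\dots,u^L$. For a subset $S$ of the grid, the function $\min(3\varepsilon,\operatorname{dist}(u,S))$ is 1-Lipschitz. It equals $0$ on $S$ and $3\varepsilon$ at the other grid points. Approximate it within $\varepsilon$, and divide $\lambda$ by $3\varepsilon/2$. This shows that the vector
$$\bigl(\lambda F(u^a)-1\bigr)_{a=1}^L$$
takes all $2^L$ strict sign patterns. By continuity, we may take all affinities positive.

Fix the output dimer, for which there are at most $m^2$ choices. The affinities, the fixed totals, and $\lambda$ form a parameter vector $\pi\in\mathbb R^P_{>0}$ with $P\le3m^2$.

For each $a$, the conservation laws and the equation $\lambda F(u^a)=1$ are $m$ cubics and one quartic in $(\pi,x)$. At a positive solution, their Jacobian with respect to $(x,\lambda)$ is nonsingular, by Lemma 2.1. So every positive solution lies on a complex irreducible component of dimension $P-1$.

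By Bézout's inequality, these components have total degree at most $4\cdot3^m$. Linear projection does not increase degree, and a proper subvariety lies in a hypersurface of no greater degree [8]. Taking real or imaginary parts, we get a nonzero real polynomial $g_a(\pi)$ of degree at most $4\cdot3^m$ that vanishes whenever $\lambda F(u^a)=1$.

Let $g$ be the product of all the $g_a$ and all coordinates of $\pi$. Its degree $E$ is at most $4\cdot3^mL+P$. Each strict sign pattern occurs on an open set, and hence at a point where $g\ne0$. The pattern is constant on each component of $\{g\ne0\}$ in the positive orthant.

By Milnor's theorem [14], a real algebraic set in $\mathbb R^k$ defined in degree at most $D$ has at most $D(2D-1)^{k-1}$ components. Applying it to the set $\{t\,g(\pi)=1\}$ gives
$$2^L\le m^2(2E+2)^{P+1}.$$
Thus $L\le Cm^2(m+\log L)$ for an absolute constant $C$. If $\log L\le m$, then $L\le2Cm^3$. Otherwise $L\le2C(\log L)^3$, so $L$ is bounded. In both cases $L=O(m^3)$, and the lower bound follows. This completes the proof of Theorem 5.1. ∎

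### 5.4. Connection to related results on expressivity

Dimerization networks have a known analogy with resistor networks [13]. Van Waarde, Scellier, and Nguyen [21] study monotone resistor networks whose inputs and outputs are potentials. They show that these are not universal approximators, and they build circuits that approximate min-max functions. The gates in Proposition 5.3 are of this kind, with logarithms of concentrations as potentials. Our inputs and outputs correspond instead to currents, and the converter passes between the two descriptions.

Limits on expressivity [6] and universal approximation theorems [10] are also known for steady states away from equilibrium. All networks in this article are at equilibrium.

Our constructions place no bound on the affinities or on the range of concentrations. The networks of Theorems 3.3 and 4.1 may also be very large. These constructions therefore describe the mass-action model, and they leave open what is feasible with a given range of binding energies. The obstructions, namely inequality (3.1), Theorem 4.2, and the lower bound in Theorem 5.1, hold for all parameter values.
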